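\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{assm}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{{\mathsf T}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The sharp threshold for finding the dimension of many large covariance matrices, down to one observation per group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the dimension of the linear span of $q$ covariance matrices of size $p\times p$ can be recovered from data. For $p^\kappa\le q\le p^{2-\kappa}$ we construct a spectral estimator which, with high probability, does not exceed the dimension, and equals it once the smallest nonzero eigenvalue of the population Gram matrix passes an explicit threshold. The threshold is minimax optimal, including its constant. The sample sizes need not grow: one observation per group is enough. The dimension may grow almost linearly in $q$. When it is bounded, each covariance matrix may depend arbitrarily on the earlier data. We also show that $q=p^2$ is the scale beyond which the optimal rate requires replication, and that two observations per group then suffice.
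\end{abstract}

\section{Introduction}

When the same variables are measured on many populations, a basic question is how much structure their covariance matrices $\Sigma_1,\dots,\Sigma_q$ share. The high-dimensional literature has treated hypotheses of increasing generality:
\begin{itemize}
\item[(I)] the matrices are equal \cite{LC,MWY1};
\item[(II)] they are proportional \cite{CLTZ,MWY1};
\item[(III)] they satisfy given linear equations \cite{BHWZ};
\item[(IV)] their linear span has a given dimension $d_0$ \cite{MWY}.
\end{itemize}
Hypothesis (IV) is due to Mei, Wang and Yao \cite{MWY}. They average the principal minors of a sample Gram matrix, and prove asymptotic normality when the samples are independent, every sample size is comparable to $p$, and $q=o(p^2)$. Their stated aim is to find the true dimension $d$, which is also the number of Kronecker products needed to represent $\diag(\Sigma_1,\dots,\Sigma_q)$. To this end they test $d_0=1,2,\dots$ in turn. Earlier, Soloveychik and Wiesel \cite{SW} used a shared linear structure to improve covariance estimation. Their guarantees assume that the dimension is known, and they select it by a rule of thumb.

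These works leave open when $d$ can be recovered and how many observations each group must supply. The second question matters because the methods above estimate $\tr(\Sigma_i^2)$ within each sample, which requires replicates. A time series with a changing covariance matrix has none. We answer both questions.
\begin{itemize}
\item[(a)] One eigenvalue computation recovers $d$ above an explicit threshold, for sample sizes ranging from one to any power of $p$ (Theorem \ref{thm:main}). The associated test is valid over the whole null hypothesis $d\le d_0$, however weak its directions are. The dimension may grow or, if it is bounded, the groups may be dependent.
\item[(b)] No procedure is uniformly consistent at any fixed fraction of this threshold (Theorem \ref{thm:lower}).
\item[(c)] For $q\gg p^2$, single observations no longer attain the threshold, because configurations of different dimensions produce the same data. Two observations per group restore the optimal exponent (Theorem \ref{thm:rep}).
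\end{itemize}

The threshold is a phase transition of the kind found by Baik, Ben Arous and P\'ech\'e \cite{BBP}. Our estimator adapts the Bethe Hessian, proposed for counting communities and estimating ranks by Saade, Krzakala and Zdeborov\'a \cite{SKZ1,SKZ2} and analyzed for independent edges in \cite{LL,SZ}. Deleting diagonal terms from a Gram matrix is also a known device \cite{AFW}. With one observation per group, our Gram matrix is a quadratic kernel matrix. Kogan, Nandy and Huang \cite{KNH} locate the spectral edges of kernel matrices in polynomial regimes for isotropic independent data. Informative outliers for Gaussian mixtures are studied in \cite{CBG,CWKM}. In our problem the noise has an unknown, inhomogeneous and possibly data-dependent variance profile. We therefore reveal the groups one at a time and follow a resolvent that is approximately a martingale. This is a discrete relative of the random characteristics of von Soosten and Warzel \cite{vSW}. For extreme eigenvalues of matrix martingales under a variance bound fixed in advance, see Tropp \cite{Tr2}. The lower bound uses the second moment method, as in \cite{CM,PWBM}.

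Section \ref{sec:main} contains the procedure and the results. The proofs are in Appendices \ref{app:A}--\ref{app:E}. The results are asymptotic, and we report no numerical study.

\section{Main Results}\label{sec:main}

\subsection{Basic settings and assumptions}

From group $i\in\{1,\dots,q\}$ we observe
\[
x_{i\alpha}=\Sigma_i^{1/2}z_{i\alpha}\in\R^p,\qquad \alpha=1,\dots,n_i .
\]
Let $\F_0\subset\dots\subset\F_q$ be a filtration. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. The constants $\kappa\in(0,1)$, $C_0$ and $\nu_r$ below are fixed, and $p\to\infty$.

\begin{assm}\label{as:1}
The matrix $\Sigma_i$ is $\F_{i-1}$-measurable. The array $(z_{i\alpha})_\alpha$ is $\F_i$-measurable and independent of $\F_{i-1}$. Its $pn_i$ coordinates are independent, with mean zero, variance one and $r$th absolute moment at most $\nu_r$ for every $r$.
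\end{assm}

\begin{assm}\label{as:2}
$\max_i\|\Sigma_i\|\le C_0$ and $q^{-1}\sum_i\tr\Sigma_i\ge p/C_0$.
\end{assm}

\begin{assm}\label{as:3}
$p^\kappa\le q\le p^{2-\kappa}$ and $1\le n_i\le p^{1/\kappa}$.
\end{assm}

\begin{assm}\label{as:4}
One of the following holds.
(a) The $\Sigma_i$ are nonrandom; in this case $V$ denotes their span, which may have any dimension.
(b) The $\Sigma_i$ lie in an unknown nonrandom subspace $V$ of dimension at most $C_0$.
\end{assm}

Case (a) is the usual model of independent populations. Case (b) allows feedback and latent variables, with no stationarity, smoothness or mixing condition.

An event holds \emph{with high probability} (w.h.p.) if, for every $b$, its probability is at least $1-p^{-b}$ for large $p$, uniformly over the models allowed by the assumptions. The positive constants $c,C$ depend only on fixed parameters.

\subsection{The population Gram matrix}

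Put $g_{ij}=\tr(\Sigma_i\Sigma_j)$. We weight the Gram matrix by the sample sizes:
\[
G=\bigl(\sqrt{n_in_j}\,g_{ij}\bigr)_{i,j\le q}.
\]
Its rank is $d=\dim\operatorname{span}\{\Sigma_i\}$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues. The threshold will be
\begin{equation}\label{eq:tau}
\tau_*=\max_i D_i^{1/2},\qquad D_i=2\sum_{j\ne i}g_{ij}^2 .
\end{equation}
If all $\|\Sigma_i\|\le1$, then $\tau_*\le\sqrt{2q}\,p$. In general, $0\le g_{ij}\le C_0^2p$ and $\sum_{i,j}g_{ij}=\|\sum_i\Sigma_i\|_F^2\ge pq^2/C_0^2$. Hence
\begin{equation}\label{eq:size}
cp\sqrt q\le\tau_*\le Cp\sqrt q .
\end{equation}

\subsection{The sample Gram matrix}

With $S_i=n_i^{-1}\sum_\alpha x_{i\alpha}x_{i\alpha}^\T$, define
\[
\widehat G_{ij}=\sqrt{n_in_j}\tr(S_iS_j)\quad(i\ne j),\qquad
\widehat G_{ii}=\frac1{n_i}\sum_{\alpha\ne\alpha'}(x_{i\alpha}^\T x_{i\alpha'})^2 ,
\]
\[
\widehat D_i=\sum_{j\ne i}\frac{2\,\widehat G_{ij}^2}{n_in_j+2}.
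\]
If all $n_i=1$, then $\widehat G$ has zero diagonal and off-diagonal entries $(x_i^\T x_j)^2$.

To describe the noise, let $\mathcal H$ be the space of symmetric $p\times p$ matrices with $\ip B{B'}=\tr(BB')$. Let $P$ be the orthogonal projection onto $V$ and $P^\perp$ its complement. Put
\[
W_i=\sqrt{n_i}(S_i-\Sigma_i),\qquad U_i=P^\perp W_i,\qquad
A_{ij}=\frac{\ip{U_i}{U_j}}{p\sqrt q}\,\mathbf 1_{i\ne j}.
\]

\begin{lem}\label{lem:gram}
Under Assumptions \ref{as:1}--\ref{as:4}, w.h.p.,
\[
\pm\bigl(\widehat G-G-p\sqrt q\,A\bigr)\preceq p^{-c}\bigl(G+p\sqrt q\,I\bigr),
\qquad \max_i|\widehat D_i-D_i|\le p^{2-c}q .
\]
\end{lem}

We shall see that $2g_{ij}^2$ is, to leading order, the conditional variance of $p\sqrt qA_{ij}$. The variance of an entry of $\widehat G$ is thus tied to its mean. This is why the noise level can be estimated without replicates.

\subsection{The estimator and its asymptotic properties}

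Fix $\varepsilon\in(0,1)$ and put
\begin{equation}\label{eq:est}
\widehat\tau=(1+\varepsilon)\max_i\widehat D_i^{1/2},\qquad
\widehat H=\widehat\tau I+\widehat\tau^{-1}\diag(\widehat D_1,\dots,\widehat D_q)-\widehat G .
\end{equation}
Let $\widehat d$ be the number of negative eigenvalues of $\widehat H$. It uses none of the constants in the assumptions.

\begin{thm}\label{thm:main}
Under Assumptions \ref{as:1}--\ref{as:4}, the following hold w.h.p.:
\begin{itemize}
\item[(i)] $\widehat d\le d$;
\item[(ii)] $\widehat d\ge k$ for every $k\le q^{1-\kappa}$ such that $\lambda_k\ge(1+2\varepsilon)\tau_*$.
\end{itemize}
In particular, w.h.p., $\widehat d=d$ whenever $d\le q^{1-\kappa}$ and $\lambda_d\ge(1+2\varepsilon)\tau_*$.
\end{thm}

For $H_0:d\le d_0$ against $H_1:d>d_0$, the procedure is to
\[
\text{reject } H_0\quad\text{if}\quad \widehat d>d_0 .
\]
By (i), the probability of a false rejection tends to zero, simultaneously for all $d_0$. The scales of the groups can also be left completely free.

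\begin{cor}\label{cor:scale}
Suppose in addition that $\tr\Sigma_i=p$ for all $i$, and that we observe only $\xi_ix_{i\alpha}$, where the $\xi_i$ are arbitrary positive random variables. Rescale each sample so that its sample covariance matrix has trace $p$. Then Theorem \ref{thm:main} holds for the estimator computed from the rescaled data.
\end{cor}

Both statements are proved in Appendix \ref{app:C}.

\subsection{The analysis of power}

The power tends to one as soon as $\lambda_{d_0+1}\ge(1+2\varepsilon)\tau_*$, and $\varepsilon$ is arbitrary. The next theorem shows that the constant $1$ in front of $\tau_*$ cannot be lowered by any method.

\begin{thm}\label{thm:lower}
Fix $d_0\ge1$ and $\theta\in(0,1)$. Let $q\ge p^\kappa$, let the sample sizes be arbitrary, and let the data be Gaussian. For large $p$ there are nonrandom configurations $(\Sigma_i)$, all with spectra in $[1/2,2]$ and with $\tau_*=(1+o(1))\sqrt{2q}\,p$, consisting of
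\begin{itemize}
\item one null configuration with $d=d_0$ and $\lambda_{d_0}/\tau_*\to\infty$;
\item a family $\mathcal A$ with $d=d_0+1$ and $\lambda_{d_0+1}\ge\theta\tau_*$.
\end{itemize}
They have the following property: every sequence of tests whose rejection probability under the null configuration tends to zero has worst-case power over $\mathcal A$ tending to zero. Consequently, no estimator of $d$ is uniformly consistent over $\{\lambda_d\ge\theta\tau_*\}$.
\end{thm}

The exponent $2$ in Assumption \ref{as:3} is also sharp.

\begin{thm}\label{thm:rep}
(i) Let $n_i=1$, $p\ge3$ and $q\to\infty$. Consider Gaussian data with nonrandom $\Sigma_i$ whose spectra lie in $[1/2,3/2]$. Any test of $d\le2$ with level $\alpha_0$ has worst-case power at most $\alpha_0+o(1)$ over $\{d=3,\ \lambda_3\ge q/5\}$.

(ii) Let Assumptions \ref{as:1}, \ref{as:2} and \ref{as:4}(b) hold, with $p^2\le q\le p^{1/\kappa}$ and $n_i\le p^{1/\kappa}$. Fix $\delta>0$. There is an estimator which, w.h.p., equals $d$ whenever $\lambda_d\ge p^\delta q$. If all $n_i\ge2$, there is one for which $\lambda_d\ge p^{1+\delta}\sqrt q$ suffices.
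\end{thm}

If $q/p^2\to\infty$, the undetectable alternatives in (i) satisfy $\lambda_3/\tau_*\to\infty$. For bounded dimension and $q=p^a$, the three theorems give the following critical size of $\lambda_d$.
\begin{center}
\begin{tabular}{lcc}
\hline
 & $0<a<2$ & $a\ge2$\\
\hline
all $n_i=1$ & $(1+o(1))\,\tau_*$ & $p^{o(1)}q$\\
all $n_i\ge2$ & $(1+o(1))\,\tau_*$ & $p^{1+o(1)}\sqrt q$\\
\hline
\end{tabular}
\end{center}
We do not determine the constants in the last column.

\begin{example}[One observation per group]
Let $n_i=1$ and $\Sigma_i=I\pm\Delta$, with unknown balanced signs, $\tr\Delta=0$ and $\|\Delta\|_F^2=o(p)$. Then $\lambda_2=q\|\Delta\|_F^2$ and $\tau_*\sim\sqrt{2q}\,p$. In the range of Assumption \ref{as:3}, the second direction is found once $q$ exceeds $2p^2/\|\Delta\|_F^4$ by a fixed factor and $\varepsilon$ is small. For $\|\Delta\|_F^2\gg\sqrt p$, this takes fewer than $p$ observations in total.
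\end{example}

\begin{example}[Counting volatility factors]
Let $x_t=(\sum_{l\le m}h_{lt}B_l)^{1/2}z_t$, $t\le q$. Here $m$ is bounded, and the $B_l\ne0$ are nonrandom and nonnegative definite with $\|B_l\|\le C\tr(B_l)/p$. The $h_{lt}$ are arbitrary positive predictable processes, possibly without moments. Corollary \ref{cor:scale} applies, with $\Sigma_t$ the conditional covariance matrix normalized to trace $p$. Above the threshold, the number of factors is recovered with no model for their dynamics.
\end{example}

\subsection{Comparison with the determinant test in \cite{MWY}}

Consider the setting of \cite[Section 2.5]{MWY} with one outlying group. Take equal sample sizes $n$, let $\tr\Sigma_i^2=g$ for all $i$, and let the other groups have $d_0$ Gram eigenvalues of order $npq$. If $\Sigma_\perp$ is the part of the outlier orthogonal to their span, then $\lambda_{d_0+1}\sim n\tr\Sigma_\perp^2$. At level $\alpha_0$ the determinant test has asymptotic power $\Phi(\gamma_{p,q}-z_{\alpha_0})$, where $\gamma_{p,q}\sim\lambda_{d_0+1}/(2g\sqrt q)$. Since $\tau_*\le g\sqrt{2q}$, both error probabilities of our test vanish once $\gamma_{p,q}$ has a limit above $1/\sqrt2$ and $\varepsilon$ is small. At $\gamma_{p,q}=1$, for instance, the determinant test at level $0.05$ has limiting power about $0.26$.

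The determinant test keeps some advantages. It needs only eight moments and gives $p$-values. It has nontrivial power below the threshold, and it can accumulate evidence from many small eigenvalues.

\begin{thebibliography}{99}
\bibitem{AFW} E. Abbe, J. Fan and K. Wang (2022). An $\ell_p$ theory of PCA and spectral clustering. \emph{Ann. Statist.} 50.
\bibitem{BHWZ} Z. Bai, J. Hu, C. Wang and C. Zhang (2021). Test on the linear combinations of covariance matrices in high-dimensional data. \emph{Statist. Papers} 62.
\bibitem{BS} Z. Bai and J. W. Silverstein (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33.
\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart (2005). Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33.
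\bibitem{CM} T. T. Cai and Z. Ma (2013). Optimal hypothesis testing for high dimensional covariance matrices. \emph{Bernoulli} 19.
\bibitem{CLTZ} G. Cheng, B. Liu, G. Tian and S. Zheng (2020). Testing proportionality of two high-dimensional covariance matrices. \emph{Comput. Statist. Data Anal.} 150.
\bibitem{CBG} R. Couillet and F. Benaych-Georges (2016). Kernel spectral clustering of large dimensional data. \emph{Electron. J. Stat.} 10.
\bibitem{CWKM} C. Cranston, Z. Wang, T. Kemp and M. W. Mahoney (2026). Eigen-spike emergence and quadratic equivalents for conjugate kernels on nonlinearly separable data. arXiv:2605.29669.
\bibitem{KNH} D. Kogan, S. Nandy and J. Huang (2024). Extremal eigenvalues of random kernel matrices with polynomial scaling. arXiv:2410.17515.
\bibitem{LL} C. M. Le and E. Levina (2015). Estimating the number of communities in networks by spectral methods. arXiv:1507.00827.
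\bibitem{Led} M. Ledoux (2001). \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc.
\bibitem{LC} J. Li and S. X. Chen (2012). Two sample tests for high-dimensional covariance matrices. \emph{Ann. Statist.} 40.
\bibitem{MWY1} T. Mei, C. Wang and J. Yao (2024). Many-sample tests for the equality and the proportionality hypotheses between large covariance matrices. arXiv:2409.06296.
\bibitem{MWY} T. Mei, C. Wang and J. Yao (2026). Many-sample tests for the dimensionality hypothesis for large covariance matrices among groups. arXiv:2602.12653.
\bibitem{PWBM} A. Perry, A. S. Wein, A. S. Bandeira and A. Moitra (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. \emph{Ann. Statist.} 46.
\bibitem{SKZ1} A. Saade, F. Krzakala and L. Zdeborov\'a (2014). Spectral clustering of graphs with the Bethe Hessian. \emph{Adv. Neural Inf. Process. Syst.} 27.
\bibitem{SKZ2} A. Saade, F. Krzakala and L. Zdeborov\'a (2015). Matrix completion from fewer entries: spectral detectability and rank estimation. arXiv:1506.03498.
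\bibitem{SW} I. Soloveychik and A. Wiesel (2015). Joint covariance estimation with mutual linear structure. arXiv:1507.00123.
\bibitem{SZ} L. Stephan and Y. Zhu (2024). Community detection with the Bethe-Hessian. arXiv:2411.02835.
\bibitem{Tr1} J. A. Tropp (2011). Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16.
\bibitem{Tr2} J. A. Tropp (2026). Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365.
\bibitem{vSW} P. von Soosten and S. Warzel (2019). Random characteristics for Wigner matrices. arXiv:1906.10677.
\end{thebibliography}

\appendix

\section{Auxiliary Lemmas}\label{app:A}

Write $\E_t=\E(\cdot\mid\F_t)$. The notation $X\prec Y$, or $X=O_\prec(Y)$, means that $|X|\le p^\delta Y$ w.h.p.\ for every $\delta>0$. Such bounds survive unions over polynomially many indices. We say that $X$ has \emph{moments of order} $L$ if $(\E|X|^r)^{1/r}\le C_rL$ for all $r\ge2$. This implies $X\prec L$.

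We use four standard inequalities.
\begin{itemize}
\item[(I1)] If $z$ has independent coordinates as in Assumption \ref{as:1} and $B$ is nonrandom, then $z^\T Bz-\tr B$ has moments of order $\|B\|_F$ \cite[Lemma B.26]{BS}.
\item[(I2)] A sum of $n$ martingale differences with moments of order $L$ has moments of order $\sqrt nL$ (Burkholder's inequality).
\item[(I3)] Let $f$ be a function of independent variables, and let $f^{(l)}$ be its value after the $l$th variable is resampled. For $r\ge2$, $\E|f-\E f|^r\le C_r\E\{\sum_l(f-f^{(l)})^2\}^{r/2}$ \cite{BBLM}.
\item[(I4)] For symmetric $N\times N$ martingale differences with $\|X_t\|\le L$, the event $\{\|\sum X_t\|\ge x,\ \|\sum\E_{t-1}X_t^2\|\le v\}$ has probability at most $2N\exp\{-x^2/(2v+2Lx/3)\}$ \cite{Tr1}.
\end{itemize}
Suppose that $X_1,\dots,X_q$ are adapted symmetric $N\times N$ matrices, that $N,q\le p^C$, and that $\|X_t\|$ has moments of order $L$. Then
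\begin{align}
\E_{t-1}X_t=0,\ \ \Bigl\|\sum\E_{t-1}X_t^2\Bigr\|\prec v
&\ \Longrightarrow\ \Bigl\|\sum X_t\Bigr\|\prec\sqrt v+L,\label{eq:fr}\\
X_t\succeq0,\ \ \Bigl\|\sum\E_{t-1}X_t\Bigr\|\prec v
&\ \Longrightarrow\ \Bigl\|\sum X_t\Bigr\|\prec v+L.\label{eq:ch}
\end{align}
To see this, truncate at $\|X_t\|\le p^\delta L$, recenter and apply (I4). The discarded parts have expected norm $O(Lp^{-b})$ for every $b$. For \eqref{eq:ch}, use also that $X_t^2\preceq p^\delta LX_t$ after truncation.

\subsection{Estimates for the sample covariance matrices}

Apply (I1) conditionally to the stacked vector $(z_{t\alpha})_\alpha$ and use Minkowski's inequality. For any $\F_{t-1}$-measurable linear map $\mathcal L$ from $\mathcal H$ to a Euclidean space, this gives
\begin{equation}\label{eq:lin}
(\E_{t-1}\|\mathcal LW_t\|^r)^{1/r}\le C_r\|\mathcal L\|_F .
\end{equation}
The same holds for any subsample. In particular, $\|W_t\|_F$ has moments of order $p$ and $\|PW_t\|_F$ has moments of order $\sqrt q$.

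Put $w_{t\alpha}=x_{t\alpha}x_{t\alpha}^\T-\Sigma_t$. If $\C$ is a nonrandom self-adjoint operator on $\mathcal H$ with $\|\C\|\le C$, then the martingale differences $\ip{w_{t\alpha}}{\C\sum_{\alpha'<\alpha}w_{t\alpha'}}$ have moments of order $\sqrt{n_t}\,p$. By (I2),
\begin{equation}\label{eq:off}
n_t^{-1}\sum_{\alpha\ne\alpha'}\ip{w_{t\alpha}}{\C w_{t\alpha'}}\prec p .
\end{equation}

Let $\mathcal S=\{\Sigma_1,\dots,\Sigma_q\}$ in case (a) of Assumption \ref{as:4}, and $\mathcal S=\{\Sigma\in V:0\preceq\Sigma\preceq C_0I\}$ in case (b). Let $\chi_{tl}$ be the fourth cumulant of the $l$th coordinate of $z_{t\alpha}$, averaged over $\alpha$. For $\Sigma\in\mathcal S$ define a self-adjoint operator $\C_{t,\Sigma}$ by
\[
\ip B{\C_{t,\Sigma}B}=2\tr(B\Sigma B\Sigma)+\sum_l\chi_{tl}(\Sigma^{1/2}B\Sigma^{1/2})_{ll}^2 .
\]
The conditional covariance operator of $W_t$ is $\C_{t,\Sigma_t}$. We have $\|\C_{t,\Sigma}\|\le C$ and $\|\C_{t,\Sigma}-\C_{t,\Sigma'}\|\le C\|\Sigma-\Sigma'\|^{1/2}$.

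For a sequence $X_1,\dots,X_q\in\mathcal H$, the bold letter $\mathbf X$ denotes the map $B\mapsto(\ip{X_i}B)_i$ from $\mathcal H$ to $\R^q$.

\begin{lem}\label{lem:est}
Under Assumptions \ref{as:1}--\ref{as:4}, the following hold simultaneously for all $j$, $t$ and $\Sigma\in\mathcal S$.
\begin{itemize}
\item[(a)] $\|\mathbf W\|^2\prec p^2+q$, \ $\|\mathbf WP\|^2\prec q$, \ and $\|\sum_jU_j^2\|\prec p^2+pq$.
\item[(b)] For $\C=\mathrm{Id}$ or $\C=\C_{t,\Sigma}$, the matrix $(\ip{U_i}{\C U_j}\mathbf 1_{i\ne j})$ has norm $O_\prec(p\sqrt q)$.
\item[(c)] $\ip{U_j}{\C_{t,\Sigma}U_j}=2\{\tr(\Sigma\Sigma_j)\}^2+O_\prec(p^{3/2}+p\sqrt q)$, \ and $\ip\Sigma{W_j}\prec\sqrt p$.
\item[(d)] $\|\mathbf U\|\le C_1p$ w.h.p., for a constant $C_1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Apply \eqref{eq:ch} to $W_j\otimes W_j$, to $PW_j\otimes PW_j$ and to $U_j^2$. Their norms have moments of orders $p^2$, $q$ and $p^2$. By \eqref{eq:lin}, their conditional means have norms at most $C$, $C$ and $Cp$. For the last bound, note that for a unit vector $v$ the map $B\mapsto(P^\perp B)v$ has squared Frobenius norm at most $p$.

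For (b) and (c) it suffices to treat one nonrandom $\Sigma$. Indeed, for every $b$ the set $\mathcal S$ has a $p^{-b}$-net of polynomial size. By (a), the quantities involved are w.h.p.\ H\"older continuous in $\Sigma$ with constant at most $p^C$.

(b) Let $\ell_i=(\ip{W_i}{P^\perp\C U_j}\mathbf 1_{j<i})_j$ be the $i$th row of the lower triangular part. By \eqref{eq:lin}, $\|\ell_i\|^2$ has moments of order $p^2q$, and $\E_{i-1}\ell_i\ell_i^\T\preceq C\|\mathbf W\|^2I$. Now (a) and \eqref{eq:ch} give $\|\sum\ell_i\ell_i^\T\|\prec p^2q$.

(c) Write $x=x_{j\alpha}$ and $\C=\C_{t,\Sigma}$. Since $\|\Sigma_j\|_F\le C\sqrt p$ and $\|x\|^2\prec p$,
\[
\ip{w_{j\alpha}}{\C w_{j\alpha}}=2(x^\T\Sigma x)^2+\sum_l\chi_{tl}(\Sigma^{1/2}x)_l^4+O_\prec(p^{3/2}).
\]
By (I1), $x^\T\Sigma x=\tr(\Sigma\Sigma_j)+O_\prec(\sqrt p)$ and $(\Sigma^{1/2}x)_l\prec1$. Together with \eqref{eq:off}, this proves the first claim with $W_j$ in place of $U_j$. The replacement costs at most $C\|W_j\|_F\|PW_j\|_F\prec p\sqrt q$. The second claim follows from \eqref{eq:lin}.

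(d) The computation in (c) with $\C=\mathrm{Id}$ gives $\|U_j\|_F^2\le\|W_j\|_F^2=(\tr\Sigma_j)^2+O_\prec(p^{3/2})$. Combine this with (b).
\end{proof}

\subsection{The rows of the noise matrix}

Let $a_t\in\R^{t-1}$ be $\F_t$-measurable and let $s_t\in[0,C/q]^{t-1}$ be $\F_{t-1}$-measurable, for $t\le q$. Put $\Gamma_t=\diag(s_t)$ and fix $\gamma\in(0,1/2]$. We call the array $(a_t,s_t)$ \emph{regular} if, almost surely, for all vectors $v$, symmetric matrices $Q$ and $r\ge2$,
\begin{itemize}
\item[(R1)] $\E_{t-1}a_t=0$ and $\|\E_{t-1}a_ta_t^\T-\Gamma_t\|\le q^{-1-\gamma}$;
\item[(R2)] $(\E_{t-1}|v^\T a_t|^r)^{1/r}\le C_r\|v\|/\sqrt q$;
\item[(R3)] $(\E_{t-1}|a_t^\T Qa_t-\E_{t-1}a_t^\T Qa_t|^r)^{1/r}\le C_rq^{-\gamma}\|Q\|$.
\end{itemize}
Regularity is preserved if $(a_t,s_t)$ is set to zero on an event in $\F_{t-1}$.

\begin{lem}\label{lem:reg}
Under Assumptions \ref{as:1}--\ref{as:4}, the array $a_{tj}=A_{tj}$, $s_{tj}=2g_{tj}^2/(p^2q)$, $j<t$, coincides w.h.p.\ with a regular array with $\gamma=\kappa/20$.
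\end{lem}

\begin{proof}
We have $a_{tj}=\ip{W_t}{U_j}/(p\sqrt q)$. So $a_t$ is conditionally centered, with conditional covariances $\ip{U_i}{\C_{t,\Sigma_t}U_j}/(p^2q)$. Let $\mathcal E_t\in\F_{t-1}$ be the event on which the bound in (R1) holds, the first $t-1$ rows of $\mathbf U$ have operator norm at most $C_1p$, and $\|\sum_{j<t}U_j^2\|\le p^{2-\kappa/2}q$. By Lemma \ref{lem:est}, all $\mathcal E_t$ hold w.h.p. Set $(a_t,s_t)$ to zero outside $\mathcal E_t$. Then (R1) holds, and (R2) follows from \eqref{eq:lin}.

For (R3), condition on $\F_{t-1}$ and work on $\mathcal E_t$. Write $n=n_t$, $z_\alpha=z_{t\alpha}$ and $B_j=\Sigma_t^{1/2}U_j\Sigma_t^{1/2}/(p\sqrt q)$. Then $a_{tj}=n^{-1/2}\sum_\alpha(z_\alpha^\T B_jz_\alpha-\tr B_j)$, and
\begin{equation}\label{eq:B}
\Bigl\|\sum_jv_jB_j\Bigr\|_F^2\le\frac{C\|v\|^2}q,\qquad
\sum_{i,j}\|B_iB_j\|_F^2\le\Bigl\|\sum_jB_j^2\Bigr\|\sum_j\|B_j\|_F^2\le Cp^{-\kappa/2}.
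\end{equation}
Suppose that resampling the $l$th coordinate of $z_\alpha$ changes it by $e_{\alpha l}$. Then $a_t$ changes by column $(\alpha,l)$ of the matrix
\[
\Delta=2J\diag(e)+J'\diag(e)^2,
\]
where $J_{j,(\alpha,l)}=n^{-1/2}(B_jz_\alpha)_l$ and $J'_{j,(\alpha,l)}=n^{-1/2}(B_j)_{ll}$.

The entries of $JJ^\T$ are $n^{-1}\sum_\alpha z_\alpha^\T B_iB_jz_\alpha$. The first bound in \eqref{eq:B} gives $\|J'\|^2+\|\E_{t-1}JJ^\T\|\le C/q$. By (I1) and the second bound, $\|JJ^\T-\E_{t-1}JJ^\T\|_F$ has moments of order $p^{-\kappa/4}$. Moreover, $\|J\|_F$, $\|J'\|_F$ and $\|a_t\|$ have moments of order $1$, and $\max|e_{\alpha l}|$ has moments of order $p^\delta$ for every $\delta>0$. Hence $\|\Delta\|$ and $\|\Delta\|_F$ have moments of orders $p^{\delta-\kappa/8}$ and $p^\delta$.

For $f=a_t^\T Qa_t$, the sum of squared differences in (I3) is at most
\[
\|Q\|^2\|\Delta\|^2\bigl(8\|a_t\|^2+2\|\Delta\|_F^2\bigr).
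\]
Since $q^{-\gamma}\ge p^{-\kappa/10}$, this proves (R3).
\end{proof}

\subsection{The Bethe Hessian of a regular array}

Given a regular array, put $s_{jt}=s_{tj}$ and $s_{tt}=0$. Let $A_t$ be the symmetric $t\times t$ matrix with zero diagonal and lower triangular rows $a_1,\dots,a_t$. Define
\[
K_t=\diag\Bigl(\sum_{j\le t}s_{ij}\Bigr)_{i\le t},\qquad
H_t(\zeta)=\zeta I+\zeta^{-1}K_t-A_t .
\]

\begin{lem}\label{lem:bethe}
Fix $\tau>0$ and $\varepsilon\in(0,1)$. Let $L$ be a $q\times k$ matrix with $k\le q^{1-\gamma}$ and $\|L\|\le1$, whose $t$th row is $\F_{t-1}$-measurable. Then, w.h.p., the inequality $\|K_q\|\le(1-\varepsilon)\tau^2$ implies
\[
H_q(\tau)\succeq q^{-1}I,\qquad
\bigl\|L^\T\{H_q(\tau)^{-1}-\tau^{-1}I\}L\bigr\|\le q^{-c}.
\]
\end{lem}

\begin{proof}
The matrix $K_t$ is $\F_{t-1}$-measurable, and $\|K_t\|$ is nondecreasing. Set the array to zero from the first time that $\|K_t\|>(1-\varepsilon)\tau^2$. We may thus assume that $\|K_t\|\le(1-\varepsilon)\tau^2$ for all $t$.

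Put $\eta=\gamma/10$ and $h=q^{-3\eta}$. Throughout, $\zeta\in\{\tau,\tau+h\}$ and $R_t(\zeta)=H_t(\zeta)^{-1}$. Call a time $t$ \emph{good} if
\[
H_t(\tau)\succeq q^{-\eta}I\quad\text{and}\quad
\Lambda_t:=\max_\zeta\max_{j\le t}|R_t(\zeta)_{jj}-\zeta^{-1}|\le h .
\]
Time $0$ is good, with $\Lambda_0=0$. Let $T$ be the first time that is not good, or $q$ if there is none. Then $\{t\le T\}\in\F_{t-1}$. Steps 1--4 show that $T$ is itself good w.h.p., so that $T=q$.

\emph{Step 1: column norms at a good time.}
We have $\varepsilon hI\preceq H_t(\tau+h)-H_t(\tau)\preceq hI$. With $R=R_t(\tau)$, it follows that
\[
R_t(\tau+h)\preceq\{H_t(\tau)+\varepsilon hI\}^{-1}\preceq R-\varepsilon hR^2+h^2R^3 .
\]
Taking diagonal entries gives $\varepsilon h(R^2)_{jj}\le h/\tau^2+3h$. Also $\|R_t(\tau+h)-R\|\le hq^{2\eta}\le1$. Therefore, at every good time,
\begin{equation}\label{eq:col}
\{R_t(\zeta)^2\}_{jj}\le C\qquad\text{for all $j$ and both }\zeta .
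\end{equation}

\emph{Step 2: adding a row.}
For $t\le T$ and fixed $\zeta$, define
\[
\widetilde R=(H_{t-1}+\zeta^{-1}\Gamma_t)^{-1},\qquad y_t=\widetilde Ra_t,\qquad
\pi_t=\zeta+\zeta^{-1}\tr\Gamma_t-a_t^\T\widetilde Ra_t .
\]
The matrix $\widetilde R$ is $\F_{t-1}$-measurable, satisfies $0\preceq\widetilde R\preceq R_{t-1}$, and has $\|R_{t-1}-\widetilde R\|\le Cq^{2\eta-1}$. The resolvent identity gives $R_{t-1}-\widetilde R=\zeta^{-1}\widetilde R\Gamma_t\widetilde R+O(q^{3\eta-2})$. By (R1), we obtain the cancellation on which the proof rests:
\begin{equation}\label{eq:drift}
\bigl\|\widetilde R-R_{t-1}+\zeta^{-1}\E_{t-1}y_ty_t^\T\bigr\|\le Cq^{-1-7\eta}.
\end{equation}
By (R1) and (R3), w.h.p.\ on $\{t\le T\}$,
\[
\pi_t-\zeta=\sum_{j<t}s_{tj}\{\zeta^{-1}-(R_{t-1})_{jj}\}+O(q^{-8\eta}).
\]
The sum is at most $(1-\varepsilon)\tau^2\Lambda_{t-1}$ in absolute value. Hence, w.h.p., for all $t\le T$ and both $\zeta$,
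\begin{equation}\label{eq:piv}
|\pi_t^{-1}-\zeta^{-1}|\le\delta_t:=(1-\varepsilon/2)\Lambda_{t-1}+q^{-7\eta}\le2h .
\end{equation}
Let $\Omega_t$ be the event \eqref{eq:piv} at time $t$. On it, $\pi_t>0$. By the Schur complement formula, $H_t$ is then positive definite and
\begin{equation}\label{eq:schur}
R_t=(\widetilde R\oplus0)+\pi_t^{-1}\bar y_t\bar y_t^\T,\qquad \bar y_t=(y_t^\T,1)^\T .
\end{equation}

\emph{Step 3: the diagonal.}
We have $(R_t)_{tt}=\pi_t^{-1}$. For $j<t$, \eqref{eq:drift} and \eqref{eq:schur} give
\[
(R_t)_{jj}-(R_{t-1})_{jj}=\zeta^{-1}(y_{tj}^2-\E_{t-1}y_{tj}^2)+(\pi_t^{-1}-\zeta^{-1})y_{tj}^2+O(q^{-1-7\eta}).
\]
By (R2) and \eqref{eq:col}, $y_{tj}^2$ has conditional moments of order $1/q$. By (I2), the sums of $y_{tj}^2-\E_{t-1}y_{tj}^2$ stopped at $T$ are $O_\prec(q^{-1/2})$, with or without the predictable weights $\delta_t$. Thus, w.h.p., for all $j\le t\le T$,
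\[
|(R_t)_{jj}-\zeta^{-1}|\le\delta_j+\frac Cq\sum_{u\le t}\delta_u+Cq^{-7\eta}.
\]
For $\Lambda_t^*=\max_{u\le t}\Lambda_u$ this yields
\[
\Lambda_t^*\le(1-\varepsilon/2)\Lambda_t^*+\frac Cq\sum_{u<t}\Lambda_u^*+Cq^{-7\eta}.
\]
The discrete Gronwall inequality gives $\Lambda_T^*\le Cq^{-7\eta}<h$.

\emph{Step 4: the norm.}
Take $\zeta=\tau$ and fix an integer $m\ge2$, on which constants may depend in this step. For $t\le T$ put $\mu_l=q^{-1}\tr\widetilde R^l$. Then $\mu_2\le C$ by \eqref{eq:col}, and $\mu_{m+1}\le q^\eta\mu_m$. On $\Omega_t$, expanding \eqref{eq:schur} gives
\[
\tr R_t^m=\tr\widetilde R^m+m\pi_t^{-1}a_t^\T\widetilde R^{m+1}a_t+\mathrm{Rem}.
\]
Here $\mathrm{Rem}$ is a sum of at most $2^m$ terms $\pi_t^{-r}\prod_{i\le r}\bar y_t^\T(\widetilde R\oplus0)^{l_i}\bar y_t$, with $r\ge2$ and $\sum l_i=m-r$.

Each factor is at most $1+a_t^\T\widetilde R^{l_i+2}a_t$. By (R2), it has conditional moments of order $1+\mu_{l_i+2}$. Let $\omega$ be the measure with unit mass at $1$ and mass $x^2/q$ at each eigenvalue $x$ of $\widetilde R$. Then $1+\mu_{l+2}=\int x^l\,d\omega$, and $\omega$ has total mass at most $C$. H\"older's inequality, used for the expectation and then for $\omega$, gives
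\[
\E_{t-1}[\mathbf 1_{\Omega_t}\mathrm{Rem}]\le C\max_{2\le r\le m}(1+\mu_{m-r+2})\le C(1+\mu_m).
\]
For the middle term, (R1) and \eqref{eq:piv} give
\[
\E_{t-1}\bigl[\mathbf 1_{\Omega_t}m\pi_t^{-1}a_t^\T\widetilde R^{m+1}a_t\bigr]
\le m\tau^{-1}\tr(\Gamma_t\widetilde R^{m+1})+C(h+q^{-\gamma})\mu_{m+1},
\]
and the last term is at most $C\mu_m$. Finally, $X\mapsto\tr X^{-m}$ is convex on positive definite matrices, so
\[
\tr\widetilde R^m+m\tau^{-1}\tr(\Gamma_t\widetilde R^{m+1})\le\tr R_{t-1}^m .
\]
Let $\Psi_t=q+\tr R_t^m$ on $\{t\le T\}\cap\Omega_1\cap\dots\cap\Omega_t$, and $\Psi_t=0$ elsewhere. We have shown that $\E_{t-1}\Psi_t\le(1+C/q)\Psi_{t-1}$, so $\E\Psi_t\le Cq$. Hence $\max_t\Psi_t>q^{\eta m}$ has probability at most $Cq^{2-\eta m}$. As $m$ is arbitrary, $\|R_T(\tau)\|\le q^\eta$ w.h.p. Together with Step 3, this shows that all times are good w.h.p.

\emph{Step 5: quadratic forms.}
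Keep $\zeta=\tau$. Let $\ell_t^\T$ be the $t$th row of $L$ and let $L_t$ consist of the first $t$ rows. For $t\le T$ put
\[
N_t=L_t^\T(R_t-\tau^{-1}I)L_t,\qquad v_t=L_{t-1}^\T y_t,\qquad \Xi_t=(v_t+\ell_t)(v_t+\ell_t)^\T,
\]
and $X_t=\Xi_t-\E_{t-1}\Xi_t$. Set $X_t=0$ for $t>T$. By \eqref{eq:drift} and \eqref{eq:schur},
\begin{equation}\label{eq:N}
N_t-N_{t-1}=\tau^{-1}X_t+(\pi_t^{-1}-\tau^{-1})\Xi_t+O(q^{-1-7\eta}).
\end{equation}
By (R2), $\|v_t\|$ has conditional moments of order $q^\eta\sqrt{k/q}\le q^{-4\eta}$. For a unit vector $w$, those of $w^\T v_t$ are of order $q^{\eta-1/2}$. Since
\[
X_t=(v_tv_t^\T-\E_{t-1}v_tv_t^\T)+v_t\ell_t^\T+\ell_tv_t^\T,
\]
the norm $\|X_t\|$ has moments of order $q^{-4\eta}$. Moreover,
\[
\sum_t\E_{t-1}\|X_tw\|^2\le C\sum_t\bigl\{q^{-1-6\eta}+q^{-8\eta}(\ell_t^\T w)^2+q^{2\eta-1}\|\ell_t\|^2\bigr\}\le Cq^{-6\eta}.
\]
So $\|\sum X_t\|\prec q^{-3\eta}$ by \eqref{eq:fr}. Also $\|\sum\E_{t-1}\Xi_t\|\le Cq^{2\eta}$, and hence $\|\sum\Xi_t\|\le Cq^{2\eta}$ w.h.p. Sum \eqref{eq:N}, using \eqref{eq:piv} and $\Xi_t\succeq0$. This gives $\|N_q\|\le Cq^{-\eta}$ w.h.p.
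\end{proof}

\section{Proof of Lemma \ref{lem:gram}}\label{app:B}

Put $M_i=\sqrt{n_i}\,\Sigma_i$, so that $G=\mathbf M\mathbf M^\T$. Put $Z_i=M_i+PW_i$. Then $\sqrt{n_i}S_i=Z_i+U_i$ with $Z_i\in V$ and $U_i\perp V$. For $i\ne j$ it follows that $\widehat G_{ij}=\ip{Z_i}{Z_j}+p\sqrt qA_{ij}$. On the diagonal, direct expansion gives
\[
\widehat G_{ii}-\|Z_i\|_F^2=-\|\Sigma_i\|_F^2-\frac2{\sqrt{n_i}}\ip{\Sigma_i}{W_i}
+\frac1{n_i}\sum_{\alpha\ne\alpha'}\ip{w_{i\alpha}}{w_{i\alpha'}}-\|PW_i\|_F^2 .
\]
This is $O_\prec(p+q)$ by \eqref{eq:lin} and \eqref{eq:off}. Next, for any $\rho>0$,
\[
\pm(\mathbf Z\mathbf Z^\T-G)\preceq\rho G+(1+\rho^{-1})\|\mathbf WP\|^2I .
\]
Take $\rho=p^{-\kappa/4}$. Since $p+q\le2p^{-\kappa/2}p\sqrt q$, Lemma \ref{lem:est}(a) gives the first claim.

For the second claim, let $i\ne j$ and $m=n_in_j$. By \eqref{eq:lin}, $\ip{PW_i}{PW_j}\prec\sqrt q$ and $A_{ij}\prec q^{-1/2}$. With Lemma \ref{lem:est}(c), this gives
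\[
\widehat G_{ij}=\sqrt m\,g_{ij}+p\sqrt qA_{ij}+O_\prec\bigl(\sqrt m(\sqrt p+\sqrt q)\bigr).
\]
Squaring, with $s_{ij}$ as in Lemma \ref{lem:reg}, we get
\[
\frac{2\widehat G_{ij}^2}{(m+2)p^2q}=s_{ij}+\frac2{m+2}(A_{ij}^2-s_{ij})+b_{ij}A_{ij}+O_\prec\Bigl(\frac{p^{-\kappa/2}}q\Bigr).
\]
Here $b_{ij}=4\sqrt m\,g_{ij}/\{(m+2)p\sqrt q\}$ is $\F_{\max(i,j)-1}$-measurable and $|b_{ij}|\le C/\sqrt q$.

Pass to the regular array of Lemma \ref{lem:reg} and sum the two middle terms. The sum over $j<i$ is $O_\prec(q^{-\gamma})$ by (R1)--(R3), with $Q$ diagonal. The sum over $j>i$ is $O_\prec(q^{-\gamma})$ by (R1), (R2) and (I2). Since $\sum_{j\ne i}s_{ij}=D_i/(p^2q)$, the claim follows. \qed

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:scale}}\label{app:C}

Write $\bar G=G/(p\sqrt q)$, $\bar\lambda_k=\lambda_k/(p\sqrt q)$ and $\sigma=\tau_*/(p\sqrt q)$. Let $H(\zeta)=H_q(\zeta)$ be built from the array of Lemma \ref{lem:reg}. Then $\|K_q\|=\sigma^2$, and $\sigma\in[c,C]$ by \eqref{eq:size}. Below, all statements hold w.h.p.\ and all $o(1)$ terms are uniform.

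Choose a fixed finite set of positive numbers that contains, for every $\sigma\in[c,C]$, points $\tau_-$ and $\tau_+$ with
\[
1+\tfrac\varepsilon3\le\tau_-/\sigma\le1+\tfrac{2\varepsilon}3,\qquad
1+\tfrac{4\varepsilon}3\le\tau_+/\sigma\le1+\tfrac{5\varepsilon}3 .
\]
Apply Lemma \ref{lem:bethe} at every point of this set, with $(1+\varepsilon/3)^{-2}$ in place of $1-\varepsilon$. Its conclusions then hold at $\tau_\pm$, although these points may be random.

For $\zeta'>\zeta\ge\tau_-$,
\[
H(\zeta')-H(\zeta)=(\zeta'-\zeta)\{I-K_q/(\zeta\zeta')\}\succeq c(\zeta'-\zeta)I .
\]
By Lemma \ref{lem:gram}, $\widehat\tau/(p\sqrt q)=(1+\varepsilon)\sigma+o(1)$, which is bounded away from $\tau_\pm$. The additive errors in that lemma are therefore absorbed, and
\begin{equation}\label{eq:sand}
H(\tau_-)-2\bar G\preceq\frac{\widehat H}{p\sqrt q}\preceq H(\tau_+)-(1-o(1))\bar G .
\end{equation}
As $H(\tau_-)$ is positive definite, $\widehat H$ is positive definite on $\ker G$. This subspace has codimension $d$, which proves (i).

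For (ii), let $k\le q^{1-\kappa}$ satisfy $\bar\lambda_k\ge(1+2\varepsilon)\sigma$. Let $E_k$ be the span of the first $k$ eigenvectors of $G$. We claim that
\begin{equation}\label{eq:iso}
u^\T H(\tau_+)^{-1}u\ge(1-o(1))\|u\|^2/\tau_+\qquad\text{for all }u\in E_k .
\end{equation}
In case (a) of Assumption \ref{as:4}, apply Lemma \ref{lem:bethe} to the nonrandom matrix $L$ formed by the first $\lfloor q^{1-\kappa}\rfloor$ orthonormal eigenvectors.

In case (b), fix $B\in V$ with $\|B\|_F=1$ and put $u(B)=\mathbf MB/(p\sqrt q)^{1/2}$. This vector has predictable coordinates and norm at most $p^C$. For each integer $0\le l\le C\log p$, take $2^{-l}u(B)$ and set its coordinates to zero from the first index at which their sum of squares exceeds one. The result is an admissible $L$ with one column. Choosing the least $l$ with $2^l\ge\|u(B)\|$ gives
\[
\bigl|u(B)^\T\{H(\tau_+)^{-1}-\tau_+^{-1}I\}u(B)\bigr|\le Cq^{-c}\{1+\|u(B)\|^2\}.
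\]
Since $\dim V\le C_0$ and $\|H(\tau_+)^{-1}\|\le q$, a net of polynomial size extends this bound to all unit $B\in V$. Every nonzero $u\in E_k$ is a multiple of some $u(B)$ with $\|u(B)\|^2\ge\bar\lambda_k\ge c$. This proves \eqref{eq:iso}.

Now let $u\in E_k$ be a unit vector, and put $w=H(\tau_+)^{-1}u$ and $\omega=u^\T w>0$. Since $\bar G\succeq\bar\lambda_kuu^\T$, \eqref{eq:sand} gives
\[
\frac{w^\T\widehat Hw}{p\sqrt q}\le\omega\{1-(1-o(1))\bar\lambda_k\omega\}.
\]
This is negative, because $\bar\lambda_k\omega\ge(1-o(1))(1+2\varepsilon)/(1+5\varepsilon/3)$. So $\widehat H$ is negative definite on the $k$-dimensional space $H(\tau_+)^{-1}E_k$, which proves (ii).

For the corollary, the rescaled data do not depend on the $\xi_i$. Their Gram matrix is $\Theta\widehat G\Theta$, where $\Theta=\diag(p/\tr S_i)=I+O_\prec(p^{-1/2})$ by \eqref{eq:lin}. The $\widehat D_i$ and $\widehat\tau$ change by factors $1+o(1)$. Multiplying the new matrix \eqref{eq:est} on both sides by $\Theta^{-1}$ preserves its number of negative eigenvalues. The product differs from $\widehat H$ by a diagonal matrix of norm $o(p\sqrt q)$. It therefore also satisfies \eqref{eq:sand}, and the rest of the proof is unchanged. \qed

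\section{Proof of Theorem \ref{thm:lower}}\label{app:D}

\emph{The null configuration.}
Let $\Pi_1,\dots,\Pi_{d_0-1}$ be the projections onto disjoint blocks of $\lfloor p/d_0\rfloor$ coordinates. For each $l<d_0$, give $\lceil q^{3/4}\rceil$ groups the covariance matrix $I-\Pi_l/2$. The remaining groups form a set $\mathcal I$ with $|\mathcal I|\sim q$, and they have covariance matrix $I$. The unweighted Gram matrix of these $d_0$ distinct matrices is at least $cpI$. Hence $d=d_0$ and $\lambda_{d_0}\ge cpq^{3/4}$. Write $\mathbf M_0$ for the map $\mathbf M$ of this configuration.

\emph{The alternatives.}
Choose $\theta_1\in(\theta,1)$ and $\delta>0$ with $(1+\delta)^3\theta_1^2<1$. Put $\beta^2=\theta_1\sqrt{2/q}$. Let $X$ follow the Gaussian orthogonal ensemble, with density proportional to $\exp(-p\|X\|_F^2/4)$ on $\mathcal H$, conditioned on the convex set
\[
\mathcal K=\{\|X\|\le3,\ \|X\|_F^2\le(1+\delta)p\}.
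\]
Before conditioning, $\mathcal K$ has probability $1-O(e^{-cp})$. Let $u_i$, $i\in\mathcal I$, be independent uniform signs, independent of $X$, and let $u_i=0$ for $i\notin\mathcal I$. For $i\in\mathcal I$, replace $I$ by
\[
\Sigma_i=I+u_i\beta n_i^{-1/2}X .
\]
Since $\beta\to0$, the claims about the spectra and about $\tau_*$ hold.

The new map is $\mathbf M=\mathbf M_0+\beta\,u\otimes X$, which has rank at most $d_0+1$. The projection of $u$ onto the column space of $\mathbf M_0$ has norm $O_{\mathbb P}(1)$. So does the projection of $X$ onto its row space. Removing both changes $\mathbf M$ by $o_{\mathbb P}(\beta\sqrt{pq})$ in norm. The remaining map has the nonzero singular values of $\mathbf M_0$ and one more, equal to $(1+o_{\mathbb P}(1))\beta\sqrt{pq}$. Therefore
\[
\lambda_{d_0+1}=(\theta_1+o_{\mathbb P}(1))\sqrt{2q}\,p .
\]
Let $\mathcal A$ be the set of these configurations with $\lambda_{d_0+1}\ge\theta\tau_*$. Its prior probability tends to one.

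Let $\mathsf L$ be the likelihood ratio of the prior mixture to the null law, and let $\E_{\rm null}$ denote expectation under the null law. By the Cauchy--Schwarz inequality, a test of size $\alpha_0$ has average power at most $(\alpha_0\E_{\rm null}\mathsf L^2)^{1/2}$. It thus suffices to prove $\E_{\rm null}\mathsf L^2\le C$.

\emph{The second moment.}
Let $(u',X')$ be an independent copy of $(u,X)$, and put $T_k=\tr\{(XX')^k\}$. Gaussian integration gives
\[
\E_{\rm null}\mathsf L^2=\E\prod_{i\in\mathcal I}\det\Bigl(I-\frac{u_iu_i'\beta^2}{n_i}XX'\Bigr)^{-n_i/2}
=\E\prod_{i\in\mathcal I}\exp\Bigl\{\sum_{k\ge1}\frac{(u_iu_i'\beta^2)^kT_k}{2k\,n_i^{k-1}}\Bigr\}.
\]
We have $|T_k|\le9^kp$ and $p\le q^{1/\kappa}$. So there is a fixed $k_0$ such that the terms with $k>k_0$ contribute $O(q^{-2})$ to each exponent. Put $\mathsf R=1+\sum_{k=2}^{k_0}|T_k|$. In each exponent, the even terms sum to $O(\mathsf R/q)$. The odd terms sum to $u_iu_i'\{\beta^2T_1/2+O(\mathsf Rq^{-3/2})\}$. Averaging over the signs and using $\cosh x\le e^{x^2/2}$, we find
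\begin{equation}\label{eq:chi}
\E_{\rm null}\mathsf L^2\le\E\exp\bigl\{(1+\delta)\theta_1^2T_1^2/4+C\mathsf R+C\mathsf R^2/q^2\bigr\}.
\end{equation}

Fix $X'\in\mathcal K$. Without the conditioning on $X$, the variable $T_1$ is centered normal with variance $2\|X'\|_F^2/p\le2(1+\delta)$. By the choice of $\delta$,
\begin{equation}\label{eq:T1}
\E\exp\{(1+\delta)^2\theta_1^2T_1^2/4\}\le C .
\end{equation}

For $k\le k_0$, the function $T_k$ is $C\sqrt p$-Lipschitz on $\mathcal K\times\mathcal K$ in the Frobenius norm. The law of $(X,X')$ lives on a convex set, and its potential has Hessian $(p/2)I$. Under such a law, a $b$-Lipschitz function deviates from its mean by $x$ or more with probability at most $2\exp\{-px^2/(4b^2)\}$ \cite{Led}. Hence $T_k-\E T_k$ is sub-Gaussian with a bounded parameter.

The means are bounded too. Without the conditioning, Wick's formula writes $\E T_k$ as a sum over pairings of the $2k$ letters that match $X$ with $X$ and $X'$ with $X'$. A pairing contributes $O(1)$ unless it is noncrossing. A noncrossing pairing matches two adjacent letters, which is impossible in an alternating word. Conditioning changes the mean by $o(1)$, because the unconditioned second moment is polynomial in $p$.

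Thus $\mathsf R$ is sub-Gaussian with bounded parameters. H\"older's inequality and \eqref{eq:T1} now show that the right side of \eqref{eq:chi} is bounded. \qed

\section{Proof of Theorem \ref{thm:rep}}\label{app:E}

(i) Let $e_1,e_2$ be the first two coordinate vectors, and put
\[
B_0=e_1e_1^\T+e_2e_2^\T,\qquad B_1=e_1e_1^\T-e_2e_2^\T,\qquad B_2=e_1e_2^\T+e_2e_1^\T .
\]
Let $\varphi_1,\dots,\varphi_q$ be independent uniform angles. Consider the two priors
\[
\Sigma_i=I+\tfrac12\cos\varphi_i\,B_0
\qquad\text{and}\qquad
\Sigma_i=I+\tfrac12(\cos\varphi_i\,B_1+\sin\varphi_i\,B_2).
\]
For every $v\in\R^p$ we have $(v^\T B_1v)^2+(v^\T B_2v)^2=(v^\T B_0v)^2$. So $v^\T\Sigma_iv$ has the same distribution under both priors. The characteristic function $\E\exp(-v^\T\Sigma_iv/2)$ of the single observation $x_i$ is therefore the same, and so is the joint law of the data.

Under the first prior, $d\le2$. Under the second, the coordinates of $\Sigma_i$ in the orthonormal system $(I/\sqrt p,B_1/\sqrt2,B_2/\sqrt2)$ are $(\sqrt p,\cos\varphi_i/\sqrt2,\sin\varphi_i/\sqrt2)$. By the law of large numbers, in these coordinates
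\[
q^{-1}\mathbf M^\T\mathbf M=\Theta\{I+o_{\mathbb P}(1)\}\Theta,\qquad\Theta=\diag(\sqrt p,\tfrac12,\tfrac12).
\]
Hence $d=3$ and $\lambda_3\ge q/5$ with probability tending to one. A test of level $\alpha_0$ has average rejection probability at most $\alpha_0$ under the first prior, and hence under the second. This proves (i).

(ii) The proof of $\|\mathbf W\|^2\prec p^2+q$ in Lemma \ref{lem:est}(a) uses only $q\le p^C$. So the singular values of the observable map $\mathbf M+\mathbf W$ differ from those of $\mathbf M$ by $O_\prec(\sqrt q)$. Counting the squared singular values above $p^{\delta/2}q$ gives the first estimator.

If all $n_i\ge2$, take two disjoint subsamples of size $\lfloor n_i/2\rfloor\ge n_i/3$ from each group. They give observable maps $\mathbf M'+\mathbf W'$ and $\mathbf M'+\mathbf W''$, where $\ker\mathbf M'=\ker\mathbf M$ and $\|\mathbf M'B\|^2\ge\|\mathbf MB\|^2/3$. Consider the quadratic form on $\mathcal H$ given by
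\begin{align*}
\mathcal Q(B)&=\{(\mathbf M'+\mathbf W')B\}^\T(\mathbf M'+\mathbf W'')B\\
&=\|\mathbf M'B\|^2+(\mathbf M'B)^\T(\mathbf W'+\mathbf W'')B+\sum_i\ip B{X_iB},
\end{align*}
where $X_i$ is the symmetrization of $W_i'\otimes W_i''$.

The two subsamples are conditionally independent. With \eqref{eq:lin}, this shows that $\E_{i-1}X_i=0$, that $\|\E_{i-1}X_i^2\|\le Cp^2$, and that $\|X_i\|$ has moments of order $p^2$. Since $q\ge p^2$, \eqref{eq:fr} gives $\|\sum X_i\|\prec p\sqrt q$.

For a fixed unit $B\in V$, the middle term of $\mathcal Q(B)$ is a martingale sum with predictable weights $\mathbf M'B$. Apply \eqref{eq:fr} with the dyadic stopping and the net used in Appendix \ref{app:C}. This bounds the middle term by $O_\prec(1+\|\mathbf M'B\|)$, uniformly over the unit sphere of $V$.

It follows that $\mathcal Q\prec p\sqrt q$ on the unit sphere of $\ker\mathbf M'$, a subspace of codimension $d$. If $\lambda_d\ge p^{1+\delta}\sqrt q$, then also $\mathcal Q\ge\lambda_d/4$ on the unit sphere of $\operatorname{span}\{\Sigma_i\}$. By the Courant--Fischer principle, w.h.p., exactly $d$ eigenvalues of $\mathcal Q$ exceed $p^{1+\delta/2}\sqrt q$. Counting them gives the second estimator. \qed

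\end{document}
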